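\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,textwidth=6in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\ba}{\bm a}
\newcommand{\bn}{\bm n}
\newcommand{\bN}{\bm N}
\newcommand{\bff}{\bm f}
\newcommand{\Pg}{\mathbb P_g}
\newcommand{\Ps}{\mathbb P_s}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
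\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Location of transonic shocks in straight nozzles]
{Location of steady transonic shocks in straight 3D nozzles with prescribed receiver pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady transonic shocks for the three dimensional full Euler equations in a straight rectangular nozzle, with no external force, when the incoming flow and the receiver pressure are both prescribed. The normal shock between two constant states can be translated freely. The linear solvability condition, which locates the shock in a curved nozzle or under a force, does not contain the position at all. Earlier existence results for this problem fix a point of the shock and leave a constant in the exit pressure free. We remove both restrictions. Conservation of mass and axial momentum gives an exact solvability condition, whose quadratic part is an explicit function of the distance from the shock to the exit. For generic small data, this function determines the number and the positions of the almost planar shocks. A uniform incoming flow with a nonconstant receiver pressure has exactly one such shock for an interval of mean pressures, and the length of this interval is of first order in the perturbation. A wavy incoming flow with a constant receiver pressure can have arbitrarily many.
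\end{abstract}

\maketitle

\section{Introduction}

We study steady flows of a polytropic gas that pass from supersonic to subsonic speed through a shock in a straight nozzle. No force acts on the gas, and the governing equations are
\begin{equation}\label{euler}
\nabla_x\cdot(\rho\bu)=0,\qquad
\nabla_x\cdot(\rho\bu\otimes\bu)+\nabla_x p=0,\qquad
\nabla_x\cdot(\rho B\bu)=0 .
\end{equation}
The density $\rho$, the velocity $\bu=(u_1,u_2,u_3)$ and the entropy variable $S$ determine the pressure, the sound speed and the Bernoulli function by
\[
p=S\rho^\ga,\qquad c^2=\frac{\ga p}{\rho},\qquad
B=\frac12|\bu|^2+\frac{c^2}{\ga-1},\qquad \ga>1 .
\]
The question is whether the incoming flow and the receiver pressure determine the position of the shock. Constant data do not. We show that generic, slightly nonuniform data do, up to a finite multiplicity which can be computed.

\subsection{History and Literature}

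Courant and Friedrichs \cite{CF} proposed to determine a transonic shock in a nozzle from the supersonic state at the entrance and the pressure at the exit. In a divergent nozzle the exit pressure fixes the position of a symmetric shock. The stability of such shocks was proved by Li-Xin-Yin \cite{LXY} in two dimensions, and by Weng-Xin \cite{WX2} for cylindrical shocks under three dimensional perturbations.

In a straight nozzle, every translate of a normal shock has the same boundary data. Perturbations of these shocks were studied by Chen-Feldman \cite{ChF} for potential flow, and by Xin-Yan-Yin \cite{XYY}, Chen-Yuan \cite{CY} and Chen \cite{Ch} for the Euler system. The last two papers are the closest earlier results for our equations and geometry. They construct a three dimensional shock through an assigned point, with the exit pressure prescribed only up to a constant that is part of the solution. They do not say which values of this constant occur, or whether it determines the position.

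Fang-Xin \cite{FX} dispensed with the assigned point in two dimensional nozzles with slightly curved walls. They found the position from the solvability condition of the linearized problem. The same principle locates the shock in perturbed axisymmetric nozzles \cite{FG1}, and in the presence of chemical reaction \cite{FSZ}, large swirl \cite{FGXZ} or a Coriolis force \cite{Z}. Fang-Gao \cite{FG2} treated two dimensional isothermal flow under weak vertical gravity, where the decisive terms are products of the gravity and the perturbation. Recently Weng-Yang \cite{WY} treated three dimensional rectangular nozzles under a small force whose axial component has nonzero mean on each section. They used the deformation-curl decomposition of \cite{WX1}, and they identified the condition on the position as conservation of mass.

Each of these results relies on an additional agent: a curved wall, a force, a reaction or a strong swirl. The location of the shock in a flat nozzle is recorded as an open question in the introduction of \cite{FGXZ}. To our knowledge it has remained open, even in two dimensions, for perturbations of constant states with no such agent. This is the case solved here.

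\subsection{Problem formulation}

Let $\mathcal C=[0,d_2]\times[0,d_3]$, and let the nozzle be $[0,L]\times\mathcal C$. We write $x=(x_1,x')$, $\bu=(u_1,\bu')$ and $U=(p,\bu,S)$. The operators $\nabla,\dv,\curl,\Delta$ without subscript act on the two transverse variables.

As in \cite{CY,WY}, the walls are treated by reflection. Functions on $\mathcal C$ are extended to the torus $\T=\mathbb R^2/(2d_2\mathbb Z\times2d_3\mathbb Z)$. Scalars, including $u_1$, are extended evenly in $x_2$ and $x_3$. The component $v_j$ of a transverse vector is extended oddly in $x_j$ and evenly in the other variable. Functions with these parities are called \emph{symmetric}. A continuous symmetric velocity satisfies the slip condition on the four walls. All norms are norms of the extension, and their finiteness expresses the usual compatibility conditions at the walls.

Fix $0<\al<1$, and let $|\cdot|_{j+\al}$ be the norm of $C^{j,\al}(\T)$. We denote the mean over $\T$ by $\av f$, and set $\Var f=\av{f^2}-\av f^2$. The Fourier series of $f$ is $\sum_kf_ke^{\mathrm ik\cdot x'}$, where $k\in\frac\pi{d_2}\mathbb Z\times\frac\pi{d_3}\mathbb Z$. Let $\Pg=\nabla\Delta^{-1}\dv$ and $\Ps=1-\Pg$ be the projections onto gradients and onto divergence free fields.

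The background is a normal shock between constant states $\bar U_\pm=(\bar p_\pm,\bar u_\pm,0,0,\bar S_\pm)$, with Mach numbers $\bar M_->1>\bar M_+>0$. Thus $\bar p_+>\bar p_-$ and $\bar S_+>\bar S_-$, and the quantities
\[
m=\bar\rho_\pm\bar u_\pm,\qquad \bar I=\bar p_\pm+m\bar u_\pm,\qquad \bar B
\]
are the same on both sides. Put
\[
\beta=\sqrt{1-\bar M_+^2},\qquad \beta_-=\sqrt{\bar M_-^2-1},\qquad
\theta=2+(\ga-1)\bar M_+^2,\qquad J=\bar u_--\bar u_+>0 .
\]

The data are a small number $\si>0$, a real number $\mu$, and symmetric functions $U_{in}=(p_{in},\bu_{in},S_{in})$ and $P$ with
\begin{equation}\label{data}
\|U_{in}\|_{H^5(\T)}+|P|_{2+\al}\le1,\qquad \av P=0 .
\end{equation}
The entrance condition is
\begin{equation}\label{inlet}
U_-(0,x')=\bar U_-+\si U_{in}(x').
\end{equation}
It determines a smooth supersonic flow $U_-$ in the whole nozzle (Proposition~\ref{prop:sup}), which is the state ahead of the shock.

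We measure the receiver pressure from a level fixed by the incoming flow. Define
\begin{equation}\label{fluxes}
I=p+\rho u_1^2,\qquad G=\rho u_1\sqrt{2B},
\end{equation}
and, with the means taken at the entrance,
\begin{equation}\label{pstar}
Q_*=\bigl(\ga^2\av I^2-(\ga^2-1)\av G^2\bigr)^{1/2},\qquad
p_*=\frac{\av I+Q_*}{\ga+1}.
\end{equation}
By \eqref{alg} below, $p_*$ is the pressure of a uniform subsonic stream with the fluxes $\av I,\av G$. In particular $p_*=\bar p_++O(\si)$, and $p_*=\bar p_+$ if $U_{in}=0$.

\begin{problem}\label{prob}
Find a symmetric front $x_1=\xi(x')$, with $0<\xi<L$, and a symmetric state $U_+$ of class $C^1$ in $\{\xi(x')\le x_1\le L\}$ with the following properties.
\begin{enumerate}
\item $U_+$ solves \eqref{euler}.
\item On the front, with unit normal $\bn$, the jumps between $U_-$ and $U_+$ satisfy
\begin{equation}\label{RH}
[\rho\,\bu\cdot\bn]=0,\qquad [\rho(\bu\cdot\bn)\bu+p\bn]=0,\qquad [\rho(\bu\cdot\bn)B]=0 .
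\end{equation}
\item At the exit,
\begin{equation}\label{exit}
p_+(L,x')=p_*+\mu+\si P(x').
\end{equation}
\end{enumerate}
\end{problem}

The mean distance from the shock to the exit, and the size of a solution, are
\[
\ell=L-\av\xi,\qquad
E=|\nabla\xi|_{2+\al}+\sup_{0\le z\le1}\bigl|U_+\bigl(zL+(1-z)\xi(\cdot),\cdot\bigr)-\bar U_+\bigr|_{2+\al}.
\]
A solution is called \emph{$\de$-flat} if
\begin{equation}\label{flat}
E\le\de(\ell+\sqrt\si).
\end{equation}
This class contains every solution with $E\le\de\sqrt\si$, wherever its shock lies. In particular, for small $\si$ it contains the solutions of size $O(\si)$ that are usually considered.

\subsection{Main results and comments}

Let $\dot U_-$ solve the Euler system linearized at $\bar U_-$, with $\dot U_-(0,\cdot)=U_{in}$; see \eqref{linsup}. Let $\dot p_-$ and $\dot I_-$ be the corresponding first variations of $p$ and $I$. For $0\le\ell\le L$ set
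\begin{equation}\label{gdef}
\dot I_\ell=\dot I_-(L-\ell,\cdot),\qquad
g_\ell=\frac2{\ga+1}\dot I_\ell-\dot p_-(L-\ell,\cdot).
\end{equation}
Then $g_\ell$ is the first variation of the pressure behind a normal shock at $x_1=L-\ell$. The \emph{position function} is
\begin{equation}\label{F}
\begin{split}
F(\ell)={}&\frac{\ga-1}{2\ga\bar p_+}\sum_{k\ne0}
\frac{|P_k\cosh(|k|\ell/\beta)-g_{\ell,k}|^2}{\sinh^2(|k|\ell/\beta)}\\
&+\frac1{2\ga\bar p_+\beta^2}\left\{(\ga-1)m^2\av{|\Ps\bu_{in}'|^2}
-\frac{\Var(\dot I_\ell+\beta^2g_\ell-\theta P)}{\theta\bar M_+^2}\right\}.
\end{split}
\end{equation}
It belongs to $C^1(0,L]$, and as $\ell\to0$,
\begin{equation}\label{kappa}
\ell^2F(\ell)\to\kappa:=\frac{(\ga-1)\beta^2}{2\ga\bar p_+}\sum_{k\ne0}\frac{|P_k-g_{0,k}|^2}{|k|^2}.
\end{equation}
Thus $\kappa>0$ exactly when $P-g_0$ is not constant. This condition is open and dense in the data.

\begin{theorem}\label{thm:main}
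Assume \eqref{data} and $\kappa\ge\kappa_0>0$. There are positive constants $\de,a_0,\nu_0,\si_0,C$, depending only on $\ga$, the background states, the nozzle, $\al$ and $\kappa_0$, such that the following statements hold for $0<\si\le\si_0$.
\begin{enumerate}
\item Every $\de$-flat solution of Problem~\ref{prob} is subsonic behind the shock, satisfies $S_+>S_-$ on the shock, and obeys
\[
E\le C\si/\ell,\qquad |\mu-\si^2F(\ell)|\le C\si^3/\ell^4 .
\]
\item If $\nu_0\si^2\le\mu\le a_0\si$, there is exactly one $\de$-flat solution. It satisfies
\[
C^{-1}\si/\sqrt\mu\le\ell\le C\si/\sqrt\mu .
\]
\item Let $\nu\ne F(L)$ be a regular value of $F$, and let $\ell_1^*,\dots,\ell_n^*$, $n\ge0$, be the roots of $F(\ell)=\nu$. If $\mu=\nu\si^2$ and $\si$ is small, depending also on $\nu$, $U_{in}$ and $P$, there are exactly $n$ solutions that are $\de$-flat. Their distances to the exit are $\ell_j^*+O(\si)$.
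\item If $\mu<\si^2\min F-C\si^3$, there is no $\de$-flat solution.
\end{enumerate}
\end{theorem}

By Sard's theorem, almost every $\nu$ satisfies the hypothesis of (3).

Call the incoming flow \emph{parallel} if $p_{in}=0$ and $\bu_{in}'=0$. Then $g=g_\ell$ is independent of $\ell$, and it is a positive multiple of the first variation of the incoming Mach number. The next theorem covers a uniform flow with any nonconstant receiver pressure, and a shear flow with a constant receiver pressure.

\begin{theorem}\label{thm:unique}
Assume \eqref{data}. Suppose that the incoming flow is parallel, and that exactly one of the functions $P,g$ is constant. Take $\de,a_0$ from Theorem~\ref{thm:main}. For small $\si$ there is a number $\mu_*=\si^2F(L)+O(\si^3)$ with the following property. If $\mu\le a_0\si$, Problem~\ref{prob} has a $\de$-flat solution if and only if $\mu>\mu_*$, and this solution is unique. As $\mu$ increases, every point of the front moves toward the exit.
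\end{theorem}

For a uniform incoming flow, \eqref{F} reduces to the strictly decreasing function
\[
F(\ell)=\frac1{2\ga\bar p_+}\left\{(\ga-1)\sum_{k\ne0}\frac{|P_k|^2}{\sinh^2(|k|\ell/\beta)}
-\frac{2+(\ga-1)\bar M_+^4}{\bar M_+^2\beta^2}\av{P^2}\right\}.
\]
Mach waves in the incoming flow can destroy this monotonicity.

\begin{theorem}\label{thm:many}
Let $P=0$ and $n\ge1$. There are a smooth $U_{in}$ and an interval of values $\nu$ such that, for $\mu=\nu\si^2$ and all small $\si$, Problem~\ref{prob} has at least $n$ transonic shock solutions with $E=O(\si)$.
\end{theorem}

The proofs follow the plan of \cite{FX,WY}. The position is found from a solvability condition, and the flow is constructed by decoupling the elliptic and hyperbolic modes. Three points need a different treatment.

First, the solvability condition of \cite{WY} reduces here to $\mu=o(\si)$, which does not involve $\ell$. We keep the condition in exact form and combine conservation of mass with conservation of axial momentum. This expresses $\mu$ through variances on the exit section (Lemma~\ref{lem:exact}). Its leading part can therefore be computed from the linear solution alone.

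Second, the shock may lie at a distance of order $\sqrt\si$ from the exit. The estimates must then be uniform in a thin subsonic layer. We show that the boundary data cost one factor $1/\ell$ and that the interior sources cost nothing (Lemma~\ref{lem:ell}). The iteration then contracts whenever $\si/\ell^2$ is small.

Third, counting solutions requires a bound for the derivative in $\ell$ of the error $\mu-\si^2F(\ell)$, while the transport equations lose a derivative at each comparison. We use three levels of regularity. The solution is bounded in $C^{2,\al}$, it is Lipschitz in $\ell$ in $C^{1,\al}$, and its quadratic remainder is Lipschitz in $\ell$ in $C^\al$.

\begin{remark}
Take a uniform incoming flow and the receiver pressure $\bar p_++\si(P+a)$, with $P\ne0$ and $a$ independent of $\si$. The linearized problem is solvable only for $a=0$. Nevertheless, Theorem~\ref{thm:main} gives a unique flat shock for every $0<a\le a_0$ and all small $\si$, at a distance comparable to $\sqrt{\si/a}$ from the exit. For $a<0$ there is none. Hence the nonlinear problem is solvable for an open set of directions of perturbation, whereas the linear one is solvable only on a hyperplane.
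\end{remark}

\begin{remark}
For $\bu'=0$, the algebraic identity \eqref{alg} is a classical relation of one dimensional gas dynamics, used in averaging nonuniform streams \cite{Cr}. The flux $G$ is the form of the mass flux that is invariant under the substitution of Munk-Prim \cite{MP}. The use of higher order terms in a degenerate solvability condition appears in \cite{FG2}. The splitting into transport equations for $S$, $B$ and one vorticity component, together with a first order elliptic system, is adapted from \cite{WX1,WX2,WY}.
\end{remark}

\begin{remark}
Some nondegeneracy is necessary, since the data $U_{in}=0$, $P=0$, $\mu=0$ admit a continuum of shocks. All uniqueness and nonexistence statements refer to the class \eqref{flat}. We do not treat $\mu>a_0\si$, sections other than rectangles, or stability in time.
\end{remark}

Section~\ref{sec:lin} solves the linear problem for each $\ell$, and derives the solvability condition and the function $F$. Section~\ref{sec:fix} transfers the nonlinear problem to a fixed domain. Section~\ref{sec:iter} solves it for each $\ell$, determines $\ell$ from $\mu$, and proves the three theorems. Unless stated otherwise, constants $C,c>0$ depend only on $\ga$, the background states, the nozzle and $\al$. They never depend on $\si$ or $\ell$.

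\section{The initial approximation and the position function}\label{sec:lin}

\subsection{Linearized Rankine-Hugoniot conditions}

Write the front as $x_1=L-h(x')$. Let $\bn=(1,\nabla h)/\sqrt{1+|\nabla h|^2}$ and $u_n=\bu_-\cdot\bn$. For states near $\bar U_\pm$ and small $\nabla h$, conditions \eqref{RH} are equivalent to the oblique shock relations \cite{CF}
\begin{gather}
p_+=\frac{2(p_-+\rho_-u_n^2)}{\ga+1}-p_-,\qquad
\rho_+=\frac{(\ga+1)\rho_-^2u_n^2}{(\ga-1)\rho_-u_n^2+2\ga p_-},\qquad B_+=B_-,\label{obl}\\
[\bu'-u_1\nabla h]=0 .\label{tang}
\end{gather}
Indeed, these relations fix the speed and the tangential velocity behind the shock, and hence also the positive normal velocity.

We write \eqref{obl} as
\[
(p_+-\bar p_+,\,S_+-\bar S_+,\,B_+-\bar B)=\mathcal R(U_--\bar U_-,\nabla h).
\]
The slope enters only through $u_n$, and the derivative of $u_n$ with respect to $\nabla h$ vanishes at the background. Therefore
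\begin{equation}\label{Rexp}
\mathcal R(V,\bm q)=\mathcal R'V+\mathcal R_2(V,\bm q),
\end{equation}
where $\mathcal R'$ is a constant matrix and $\mathcal R_2$ is smooth and vanishes to second order at the origin. By \eqref{obl}, the first component of $\mathcal R'\dot U_-(L-\ell,\cdot)$ is $g_\ell$. Since $[I]=0$ when $\nabla h=0$, the first variation of $I$ is continuous across the shock.

\subsection{Supersonic flow}

The Euler system linearized at $\bar U_-$ is
\begin{equation}\label{linsup}
m\p_{x_1}\dot\bu_-+\nabla_x\dot p_-=0,\qquad
\beta_-^2\p_{x_1}\dot p_-+m\dv\dot\bu_-'=0,\qquad \p_{x_1}\dot S_-=0 .
\end{equation}
It is hyperbolic in $x_1$. The solution with data $U_{in}$ belongs to $C^j(\mathbb R;H^{5-j}(\T))$ for $0\le j\le5$. By the Sobolev inequality and the first equation,
\begin{equation}\label{linsupest}
\|\dot U_-\|_{C^3([-L,L]\times\T)}\le C,\qquad \Ps\dot\bu_-'(x_1,\cdot)=\Ps\bu_{in}' .
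\end{equation}

\subsection{Subsonic flow}

Fix $0<\ell\le L$. Use the variables $z=1-(L-x_1)/\ell\in[0,1]$ and $y=x'$, and put $D=\ell^{-1}\p_z$. For $r\in\{\al,1+\al,2+\al\}$, let $X^r$ be the space of continuous functions on $[0,1]\times\T$ with
\[
\|f\|_r:=\sup_{0\le z\le1}|f(z,\cdot)|_r<\infty .
\]
The following lemma treats the elliptic mode. The equations are understood for each Fourier coefficient.

\begin{lemma}\label{lem:ell}
Let $r'=\max\{r-1,\al\}$. Suppose that $|g|_r+|P|_r<\infty$ and $f_1,\bff_2\in X^{r'}$. There is a unique pair $(w,\bv)\in X^r$, with $\bv=\Pg\bv$, such that
\begin{equation}\label{ell}
\begin{gathered}
Dw-\frac m{\beta^2}\dv\bv=f_1,\qquad D\bv+\frac1m\nabla w=\Pg\bff_2,\\
w(0,\cdot)=g,\qquad w(1,\cdot)-P\ \text{is constant}.
\end{gathered}
\end{equation}
Uniformly in $0<\ell\le L$,
\begin{equation}\label{ellest}
\|(w,\bv)\|_r\le C\bigl(\ell^{-1}(|g|_r+|P|_r)+\|(f_1,\bff_2)\|_{r'}\bigr).
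\end{equation}
\end{lemma}

\begin{proof}
The mean is given by $\av w(z)=\av g+\ell\int_0^z\av{f_1}$, and the exit condition does not restrict it. We may therefore assume that $w,g,P,f_1$ have mean zero. Put
\[
\Lambda=\sqrt{-\Delta},\qquad A=\frac{\ell\Lambda}\beta,\qquad
\phi=\frac m\beta\Lambda^{-1}\dv\bv,\qquad
f_\pm=f_1\pm\frac m\beta\Lambda^{-1}\dv\bff_2 .
\]
Then $\bv=-\frac\beta m\nabla\Lambda^{-1}\phi$, and $\psi_\pm=w\pm\phi$ satisfy $\p_z\psi_\pm=\pm A\psi_\pm+\ell f_\pm$. Hence
\[
\psi_-=e^{-zA}c_-+\psi_-^0,\qquad \psi_+=e^{-(1-z)A}c_++\psi_+^0,
\]
where
\[
\psi_-^0(z)=\ell\int_0^ze^{-(z-\tau)A}f_-(\tau)\,d\tau,\qquad
\psi_+^0(z)=-\ell\int_z^1e^{-(\tau-z)A}f_+(\tau)\,d\tau .
\]
With $b_0=2g-\psi_+^0(0)$ and $b_1=2P-\psi_-^0(1)$, the boundary conditions read $c_-+e^{-A}c_+=b_0$ and $e^{-A}c_-+c_+=b_1$. Their unique solution is
\[
c_-=(1-e^{-2A})^{-1}(b_0-e^{-A}b_1),\qquad c_+=(1-e^{-2A})^{-1}(b_1-e^{-A}b_0).
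\]

Let $\Delta_j$ be the Littlewood-Paley projections to $|k|\simeq2^j$. Only those with $2^j\ge c$ occur. We use two standard facts \cite[Chapter~2]{BCD}. For noninteger $r>0$ and $\av f=0$, the norm $|f|_r$ is equivalent to $\sup_j2^{jr}\|\Delta_jf\|_\infty$. The $L^\infty$ norm of a Fourier multiplier on the range of $\Delta_j$ is bounded by a constant times the $C^4$ norm of its symbol, rescaled to a fixed annulus.

On this range, $\Lambda^{-1}\nabla$ is therefore bounded, and
\[
\|e^{-\tau A}\|\le Ce^{-c\tau\ell2^j},\qquad
\|(1-e^{-2A})^{-1}\|\le\frac C{\min\{1,\ell2^j\}} .
\]
The first bound gives
\[
\|\Delta_j\psi_\pm^0\|_\infty\le C2^{-j}\min\{1,\ell2^j\}\,\|\Delta_j(f_1,\bff_2)\|_\infty .
\]
The factor $\min\{1,\ell2^j\}$ cancels the loss in the second bound. Consequently
\[
\|\Delta_j\psi_\pm\|_\infty\le
C\frac{\|\Delta_jg\|_\infty+\|\Delta_jP\|_\infty}{\min\{1,\ell2^j\}}
+C2^{-j}\|\Delta_j(f_1,\bff_2)\|_\infty .
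\]
Since $\min\{1,\ell2^j\}\ge c\ell$, this proves \eqref{ellest}. The dyadic series converge uniformly, so the solution is continuous.
\end{proof}

The full unknown is $W=(w,\bv,s,b)$. At the linear level its components are the variations of $p,\bu',S,B$. The linearized Euler system at $\bar U_+$ is $DW+\mathcal LW=0$, where
\[
\mathcal LW=\Bigl(-\frac m{\beta^2}\dv\bv,\ \frac1m\nabla w,\ 0,\ 0\Bigr).
\]
Consider the problem
\begin{equation}\label{linfull}
\begin{gathered}
DW+\mathcal LW=\bff,\\
(w,s,b)|_{z=0}=\Gamma,\qquad \Ps\bv|_{z=0}=\Ps\bv_-,\qquad w|_{z=1}-P\ \text{is constant}.
\end{gathered}
\end{equation}
The components $\Ps\bv,s,b$ are found by integrating in $z$, and $(w,\Pg\bv)$ is given by Lemma~\ref{lem:ell}. So \eqref{linfull} has a unique solution, and
\begin{equation}\label{linfullest}
\|W\|_r\le C\bigl(\ell^{-1}(|\Gamma|_r+|\bv_-|_r+|P|_r)+\|\bff\|_r\bigr).
\end{equation}

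The \emph{initial approximation} $\dot W_\ell=(\dot w,\dot\bv,\dot s,\dot b)$ is the solution of \eqref{linfull} with
\[
\bff=0,\qquad \Gamma=\mathcal R'\dot U_-(L-\ell,\cdot),\qquad \bv_-=\dot\bu_-'(L-\ell,\cdot),
\]
and with the given $P$. For $k\ne0$ and $A_k=|k|\ell/\beta$,
\[
\dot w_k(z)=\frac{P_k\sinh(zA_k)+g_{\ell,k}\sinh((1-z)A_k)}{\sinh A_k}.
\]
In the notation of the last proof, $\phi_k=A_k^{-1}\p_z\dot w_k$. Together with \eqref{linsupest}, this gives
\begin{equation}\label{vexit}
m^2\av{|\dot\bv|^2}\big|_{z=1}=\beta^2\sum_{k\ne0}\frac{|P_k\cosh A_k-g_{\ell,k}|^2}{\sinh^2A_k}
+m^2\av{|\Ps\bu_{in}'|^2}.
\end{equation}
At fixed $S$ and $B$, the derivative of $I$ with respect to $p$ at $\bar U_+$ is $-\beta^2$. Hence $\dot I+\beta^2\dot w$ is a linear combination of $\dot s$ and $\dot b$, and it is independent of $z$. At $z=0$ it equals $\dot I_\ell+\beta^2g_\ell$. Thus
\begin{equation}\label{Iexit}
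\dot I|_{z=1}=\dot I_\ell+\beta^2(g_\ell-P)+\text{constant}.
\end{equation}

\subsection{The solvability condition}

Put
\[
Q=\ga p-\rho u_1^2=(\ga+1)p-I,\qquad \bm T=\rho u_1\bu' .
\]
Since $G^2=(\rho u_1^2)^2+|\bm T|^2+\frac{2\ga}{\ga-1}p\rho u_1^2$, every state satisfies
\begin{equation}\label{alg}
Q^2=\ga^2I^2-(\ga^2-1)G^2+(\ga^2-1)|\bm T|^2 .
\end{equation}
The two background states have the same $I$ and $G$. Therefore
\begin{equation}\label{Qbar}
\bar Q_+=\ga\bar p_+\beta^2=\ga\bar p_-\beta_-^2=-\bar Q_-,\qquad Q_*=\bar Q_++O(\si).
\end{equation}

\begin{lemma}\label{lem:exact}
Consider a piecewise $C^1$ solution of \eqref{euler} and \eqref{RH} that equals $U_-$ ahead of the shock and is subsonic at the exit. Then
\begin{equation}\label{exact}
\av{p(L,\cdot)}-p_*=\frac{\sqrt{Q_*^2+\mathcal E}-Q_*}{\ga+1},
\end{equation}
where, with all quantities evaluated at the exit,
\[
\mathcal E=(\ga^2-1)\av{|\bm T|^2}+\ga^2\Var I-(\ga^2-1)\Var G-\Var Q .
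\]
\end{lemma}

\begin{proof}
The function $B$ is constant along streamlines and continuous across the shock. By conservation of mass, $\sqrt{2B}\rho\bu$ is thus divergence free in the sense of distributions. So is the axial momentum flux $(I,\bm T)$. Hence $\av G$ and $\av I$ have the same values at the exit as at the entrance.

Averaging \eqref{alg} over the exit gives $\av Q^2=Q_*^2+\mathcal E$. Since $Q=\rho(c^2-u_1^2)>0$ there, we take the positive root. Now use $(\ga+1)\av p=\av I+\av Q$.
\end{proof}

Let $(\dot I,\dot G,\dot Q,m\dot\bv)$ be the first variation of $(I,G,Q,\bm T)$ at the exit associated with $\dot W_\ell$. Let $\dot{\mathcal E}(\ell)$ be the value of the quadratic form $\mathcal E$ on it.

\begin{lemma}\label{lem:F}
We have $\dot{\mathcal E}(\ell)=2(\ga+1)\bar Q_+F(\ell)$. Moreover, $F\in C^1(0,L]$ and
\begin{equation}\label{Fasym}
|\ell^2F(\ell)-\kappa|+|\ell^3F'(\ell)+2\kappa|\le C\ell,\qquad \kappa\le C .
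\end{equation}
\end{lemma}

\begin{proof}
At $\bar U_+$, identity \eqref{alg} and its derivative give
\[
(\ga^2-1)\bar G^2=\ga^2\bar I^2-\bar Q_+^2,\qquad
(\ga^2-1)\bar G\dot G=\ga^2\bar I\dot I-\bar Q_+\dot Q .
\]
Eliminating $\dot G$, we find
\[
\ga^2\dot I^2-(\ga^2-1)\dot G^2-\dot Q^2=-\frac{\ga^2(\bar Q_+\dot I-\bar I\dot Q)^2}{(\ga^2-1)\bar G^2}.
\]
The same identity holds after the means are subtracted. Here
\[
\bar Q_+\dot I-\bar I\dot Q=(\ga+1)\bar p_+\bigl(\dot I-(1+\ga\bar M_+^2)\dot w\bigr),\qquad
(\ga^2-1)\bar G^2=(\ga+1)\ga^2\bar p_+^2\bar M_+^2\theta .
\]
Using \eqref{Iexit} and $\beta^2+1+\ga\bar M_+^2=\theta$, we obtain
\[
\dot{\mathcal E}=(\ga+1)\left\{(\ga-1)m^2\av{|\dot\bv|^2}\big|_{z=1}
-\frac{\Var(\dot I_\ell+\beta^2g_\ell-\theta P)}{\theta\bar M_+^2}\right\}.
\]
The first assertion follows from \eqref{vexit} and \eqref{Qbar}.

By \eqref{linsupest}, the maps $\ell\mapsto\dot I_\ell,g_\ell$ are bounded in $C^1([0,L];L^2(\T))$. Next,
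\[
\ell\,\frac{P_k\cosh A_k-g_{\ell,k}}{\sinh A_k}
=\frac\beta{|k|}\frac{A_k}{\sinh A_k}(P_k-g_{\ell,k})+\ell\tanh(A_k/2)P_k .
\]
The two multipliers on the right and their derivatives in $\ell$ are continuous on $[0,L]$ and bounded uniformly in $k$. By dominated convergence, $\ell^2F$ is bounded in $C^1[0,L]$, and its value at $\ell=0$ is $\kappa$. This gives \eqref{Fasym}.
\end{proof}

\section{Reformulation of the nonlinear problem on a fixed domain}\label{sec:fix}

\subsection{The nonlinear supersonic flow}

It is convenient to continue the incoming flow to negative $x_1$.

\begin{proposition}\label{prop:sup}
For small $\si$, the problem \eqref{euler}, \eqref{inlet} has a unique classical solution $U_-$ near $\bar U_-$ on $[-L,L]\times\T$. It is symmetric and supersonic, and
\begin{equation}\label{supest}
\|U_--\bar U_-\|_{C^3}\le C\si,\qquad \|U_--\bar U_--\si\dot U_-\|_{C^2}\le C\si^2 .
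\end{equation}
\end{proposition}

\begin{proof}
The equations
\[
\rho\bu\cdot\nabla_x\bu+\nabla_xp=0,\qquad
(\ga p)^{-1}\bu\cdot\nabla_xp+\nabla_x\cdot\bu=0,\qquad \bu\cdot\nabla_xS=0
\]
form a symmetric system. The coefficient of $\p_{x_1}$ is positive definite where the velocity $u_1$ exceeds the sound speed. Such a system, in two space variables, is locally well posed in $H^5$, and the solution continues while its $C^1$ norm stays small \cite{Ka,Ma}. For small $\si$, the energy estimate therefore gives a solution on $[-L,L]$, with $U_--\bar U_-=O(\si)$ in $C^j([-L,L];H^{5-j})$ for $j\le5$. Uniqueness gives the symmetry.

The difference $U_--\bar U_--\si\dot U_-$ has zero initial data. It solves the linearized system with a source of size $O(\si^2)$ in $C^j([-L,L];H^{4-j})$, $j\le4$. So it is $O(\si^2)$ in the same spaces. The Sobolev inequality yields \eqref{supest}.
\end{proof}

\subsection{The change of variables}

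Fix $0<\ell\le L$ and write $h=L-\xi=\ell+\zeta$, where $\av\zeta=0$. Introduce the coordinates $(z,y)\in[0,1]\times\T$ by
\[
x_1=L-(1-z)h(y),\qquad x'=y .
\]
The shock is $z=0$ and the exit is $z=1$. From now on $\nabla$ is taken at fixed $z$. Put
\[
\eta=\zeta/\ell,\qquad \bN=(1-z)\nabla\zeta,\qquad D=\ell^{-1}\p_z .
\]
Then $D\bN=-\nabla\eta$, and
\begin{equation}\label{chain}
\p_{x_1}=(1+\eta)^{-1}D,\qquad \nabla_{x'}=\nabla+\bN\p_{x_1},\qquad
\lambda\,\bu\cdot\nabla_x=D+\ba\cdot\nabla,
\end{equation}
where
\[
\tilde u=u_1+\bu'\cdot\bN,\qquad \lambda=(1+\eta)/\tilde u,\qquad \ba=\lambda\bu' .
\]

The unknowns are $\zeta$ and $W=(w,\bv,s,b)$, where
\[
w=p-\bar p_+,\qquad \bv=\bu'-(u_1-\bar u_+)\bN,\qquad s=S-\bar S_+,\qquad b=B-\bar B .
\]
For small $\bN$, the map $U\mapsto W$ is invertible near $\bar U_+$, because $\bar u_+\ne0$. Thus $U$ is a smooth function of $(W,\bN)$, and it equals $\bar U_+$ whenever $W=0$.

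Set $Z=(W,\bN,\eta)$. Let $\mathcal Q$ be the class of finite sums of terms
\begin{equation}\label{classQ}
\Phi(Z)\,(\p^\iota Z_i)(\p^{\iota'}W_j),\qquad |\iota|,|\iota'|\le1 .
\end{equation}
Here $\p$ denotes derivatives in $y$, and $\Phi$ is smooth near $Z=0$ and independent of $\ell$ and $\si$. If $\Psi(Z)$ is smooth and vanishes for $W=0$, then Taylor's formula shows that $\nabla\Psi(Z)$ equals $\Psi_W(0)\nabla W$ plus an element of $\mathcal Q$.

\begin{lemma}\label{lem:equiv}
There are $f_1,\bff_2,f_3\in\mathcal Q$ with the following property. For small $Z$, a $C^1$ state solves \eqref{euler} if and only if
\begin{align}
(D+\ba\cdot\nabla)(s,b)&=0,\label{eq:sb}\\
D\bv+\frac1m\nabla w&=\bff_2,\label{eq:v}\\
Dw-\frac m{\beta^2}\dv\bv&=f_1.\label{eq:w}
\end{align}
Moreover, with $\omega=\curl\bv$, the identity $\curl\bff_2=f_3-\ba\cdot\nabla\omega$ holds for all small $Z\in X^{2+\al}$. Thus the curl of \eqref{eq:v} is
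\begin{equation}\label{eq:om}
(D+\ba\cdot\nabla)\omega=f_3 .
\end{equation}
\end{lemma}

\begin{proof}
For $C^1$ flows, \eqref{euler} is equivalent to the mass equation, the transport of $S$ and $B$, and the momentum equation in Crocco's form
\begin{equation}\label{crocco}
\iota_{\bu}\,d(\bu\cdot dx)=\Theta\,dS-dB,\qquad \Theta=\frac{\rho^{\ga-1}}{\ga-1}.
\end{equation}
By \eqref{chain}, the transport equations are \eqref{eq:sb}. When they hold, both sides of \eqref{crocco} annihilate $\bu$. Since $\bu$ is transversal to the surfaces $z=\text{constant}$, only the $dy$ components of \eqref{crocco} need to be imposed.

We have
\[
\bu\cdot dx=\bar u_+dx_1+v_0\,\ell\,dz+\bv\cdot dy,\qquad v_0=(1+\eta)(u_1-\bar u_+).
\]
With $\ba^\perp=(-a_3,a_2)$, the $dy$ components are therefore
\[
D\bv-\nabla v_0+\omega\ba^\perp=\lambda(\Theta\nabla s-\nabla b).
\]
This is \eqref{eq:v} with
\[
\bff_2=\nabla v_0+\frac1m\nabla w-\omega\ba^\perp+\lambda(\Theta\nabla s-\nabla b).
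\]
The linear part of $v_0$ is $(b-\bar\Theta_+s)/\bar u_+-w/m$. So the linear terms cancel, and $\bff_2\in\mathcal Q$. Taking the curl gives the stated identity, with
\[
f_3=-\omega\dv\ba+\nabla(\lambda\Theta)\times\nabla s-\nabla\lambda\times\nabla b\in\mathcal Q .
\]

The mass equation becomes
\[
D(\rho\tilde u)+\dv\bigl((1+\eta)\rho\bu'\bigr)=0 .
\]
Write $\rho\tilde u=\mathcal M(W,\bN)$. Then
\[
\mathcal M(0,\bN)=m,\qquad \mathcal M_w(0,0)=-\beta^2/\bar u_+,\qquad \mathcal M_{\bv}(0,0)=0 .
\]
Given \eqref{eq:sb} and \eqref{eq:v}, the mass equation is equivalent to
\[
-\mathcal M_wDw=\dv\bigl((1+\eta)\rho\bu'\bigr)
+\mathcal M_{\bv}\cdot\Bigl(\bff_2-\frac{\nabla w}m\Bigr)
-\ba\cdot(\mathcal M_s\nabla s+\mathcal M_b\nabla b)-\mathcal M_{\bN}\cdot\nabla\eta .
\]
The right side is $\bar\rho_+\dv\bv$ plus an element of $\mathcal Q$. Dividing by $-\mathcal M_w$ gives \eqref{eq:w}.
\end{proof}

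To write the shock conditions, put $V(y)=U_-(L-h(y),y)-\bar U_-$. Let $V_1$ and $\bm V'$ be its axial and transverse velocity components, and set
\begin{equation}\label{bdata}
\Gamma=\mathcal R(V,\nabla\zeta),\qquad \bv_-=\bm V'-V_1\nabla\zeta .
\end{equation}
Then \eqref{obl} and \eqref{tang} become
\begin{equation}\label{bc0}
(w,s,b)=\Gamma,\qquad \bv=\bv_--J\nabla\zeta\qquad\text{at }z=0 .
\end{equation}
At the exit we first impose only
\begin{equation}\label{bc1}
w(1,\cdot)-\si P\ \text{is constant}.
\end{equation}
The value of this constant will give the equation for $\ell$.

\subsection{The result on the fixed domain}

For $Y=(W,\zeta)$ put $\|Y\|_r=\|W\|_r+|\zeta|_{r+1}$. When they are small, $\|Y\|_{2+\al}$ and $E$ are comparable.

We use one more piece of notation. For a family $f_\ell$ in a normed space, $f_\ell=\cO(\si^i\ell^{-j})$ means that
\[
\|f_\ell\|\le C\si^i\ell^{-j},\qquad
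\|f_{\ell_1}-f_{\ell_2}\|\le C\si^i\ell^{-j-1}|\ell_1-\ell_2|
\]
whenever $\ell\le\ell_1,\ell_2\le\min\{2\ell,L\}$. These symbols multiply under bounded bilinear maps. In the range of $\ell$ below, a factor $\ell$ or $\si/\ell^2$ may be dropped from them.

\begin{theorem}\label{thm:fix}
Assume \eqref{data}. There are $C_0\ge1$ and $\de_0,\si_1>0$ such that, for
\[
0<\si\le\si_1,\qquad \ell_\si:=(C_0\si/\de_0)^{1/2}\le\ell\le L,
\]
the problem \eqref{eq:sb}--\eqref{eq:w}, \eqref{bc0}, \eqref{bc1} has exactly one symmetric classical solution $Y_\ell=(W_\ell,\zeta_\ell)$ with $\av{\zeta_\ell}=0$ and $\|Y_\ell\|_{2+\al}\le\de_0\ell$. It is subsonic, satisfies the entropy condition, and obeys $|\zeta_\ell|\le\ell/2$ and
\begin{equation}\label{fixest}
\|Y_\ell\|_{2+\al}\le C_0\si/\ell,\qquad
Y_\ell=\cO(\si\ell^{-1})\ \text{ in the norm }\|\cdot\|_{1+\al}.
\end{equation}
Its exit pressure is $p_*+\mu_\si(\ell)+\si P$, where
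\begin{equation}\label{muexp}
\mu_\si(\ell)=\si^2F(\ell)+\cO(\si^3\ell^{-4}).
\end{equation}
\end{theorem}

No condition on $\kappa$ is needed for this theorem.

\section{The nonlinear iteration}\label{sec:iter}

\subsection{The iteration setting}

Let $\mathcal K_\ep$ be the set of symmetric $Y=(W,\zeta)$ with $\av\zeta=0$ and $\|Y\|_{2+\al}\le\ep$. It is complete in the norm $\|\cdot\|_{1+\al}$.

To obtain the contraction and the dependence on $\ell$ together, we compare two inputs at two values of $\ell$. A superscript $j=1,2$ marks a quantity formed from $Y^j$ and $\ell_j$.

\begin{lemma}\label{lem:data}
There is $\de_1>0$ with the following property. Let $\si$ be small, and suppose that
\[
\ell\le\ell_1,\ell_2\le\min\{2\ell,L\},\qquad \si/\ell\le\ep\le\de_1\ell,\qquad Y^1,Y^2\in\mathcal K_\ep .
\]
Put $d=\|Y^1-Y^2\|_{1+\al}+\ep|\ell_1-\ell_2|/\ell$. Then $|\eta^j|\le1/2$, and for each fixed $f\in\mathcal Q$,
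\begin{align}
\|f^j\|_{1+\al}&\le C\ep^2/\ell, & \|f^1-f^2\|_\al&\le C\ep d/\ell,\label{estf}\\
\|\ba^j\|_{2+\al}&\le C\ep\le1, & \|\ba^1-\ba^2\|_{1+\al}&\le Cd .\label{esta}
\end{align}
The boundary data satisfy
\begin{equation}\label{estb}
\begin{gathered}
|(\Gamma^j,\bv_-^j)|_{2+\al}\le C(\si+\ep^2),\\
|(\Gamma^1-\Gamma^2,\bv_-^1-\bv_-^2)|_{1+\al}\le C\ep\bigl(d+|\ell_1-\ell_2|\bigr).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $\eta=\zeta/\ell$ and $\ell\le L$,
\[
\|Z^j\|_{2+\al}\le C\ep/\ell\le C\de_1,\qquad \|Z^1-Z^2\|_{1+\al}\le Cd/\ell .
\]
Choose $\de_1$ so small that $Z^j$ lies in the domain of all the coefficients. The H\"older spaces are algebras, so \eqref{classQ} gives \eqref{estf}. The field $\ba$ has the form $\Phi(Z)W$, which gives \eqref{esta}.

By \eqref{supest}, $|V^j|_{2+\al}\le C\si$. Also
\[
V^1-V^2=(h^2-h^1)\int_0^1\p_{x_1}U_-\bigl(L-\tau h^1-(1-\tau)h^2,y\bigr)\,d\tau,
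\]
so that $|V^1-V^2|_{1+\al}\le C\si(d+|\ell_1-\ell_2|)$. Now \eqref{estb} follows from \eqref{Rexp}, \eqref{bdata} and $\si\le L\ep$.
\end{proof}

We also use the usual transport estimate. If $\|\ba\|_{2+\al}\le1$, the flow of $\ell\ba$ for $0\le z\le1$ and its inverse are bounded in $C^{2,\al}$, uniformly in $\ell\le L$. Integration along characteristics then gives
\begin{equation}\label{transp}
\|\varphi\|_r\le C\bigl(|\varphi(0,\cdot)|_r+\|(D+\ba\cdot\nabla)\varphi\|_r\bigr),
\qquad r\in\{\al,1+\al,2+\al\}.
\end{equation}

\subsection{Construction of the iteration map}

Let $\si/\ell\le\ep\le\de_1\ell$ and $\widehat Y\in\mathcal K_\ep$. A hat marks quantities evaluated at $\widehat Y$. We define $Y=\mathcal T_\ell\widehat Y$ in four steps. Each step commutes with the reflections, so the output is symmetric.

\smallskip\noindent
\textit{Step 1. The entropy and the Bernoulli function.}
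Solve $(D+\widehat\ba\cdot\nabla)(s,b)=0$, with the last two components of $\widehat\Gamma$ as data at $z=0$. By \eqref{transp} and \eqref{estb},
\[
\|(s,b)\|_{2+\al}\le C(\si+\ep^2).
\]

\smallskip\noindent
\textit{Step 2. The vorticity.}
Solve
\[
(D+\widehat\ba\cdot\nabla)\omega=\widehat f_3,\qquad \omega(0,\cdot)=\curl\widehat\bv_- .
\]
The solution is odd in each transverse variable, so its mean is zero. Put $\bv^s=\nabla^\perp\Delta^{-1}\omega$, where $\nabla^\perp=(-\p_{y_3},\p_{y_2})$. Then
\[
\|\bv^s\|_{2+\al}\le C\|\omega\|_{1+\al}\le C(\si+\ep^2)/\ell .
\]

\smallskip\noindent
\textit{Step 3. The elliptic system.}
Let $(w,\bv^g)$ solve \eqref{ell} with sources $\widehat f_1,\widehat\bff_2$, with the first component of $\widehat\Gamma$ as $g$, and with $\si P$ in place of $P$. Put $\bv=\bv^g+\bv^s$. Lemma~\ref{lem:ell} gives
\[
\|(w,\bv^g)\|_{2+\al}\le C(\si+\ep^2)/\ell .
\]

\smallskip\noindent
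\textit{Step 4. The shape of the shock.}
The field $\widehat\bv_--\bv(0,\cdot)$ is curl free by Step 2. It has mean zero because it is symmetric. Hence there is a unique $\zeta$ with
\[
J\nabla\zeta=\widehat\bv_--\bv(0,\cdot),\qquad \av\zeta=0,
\]
and $|\zeta|_{3+\al}\le C(\si+\ep^2)/\ell$.

\smallskip
Altogether, $\|\mathcal T_\ell\widehat Y\|_{2+\al}\le C_1(\si+\ep^2)/\ell$ for some $C_1\ge1$. Put $C_0=2C_1$, and take $\de_0\le\de_1$ with $C_1\de_0\le1/2$. Then
\begin{equation}\label{self}
\mathcal T_\ell(\mathcal K_\ep)\subset\mathcal K_\ep\qquad\text{whenever}\quad C_0\si/\ell\le\ep\le\de_0\ell .
\end{equation}

\subsection{Convergence}

\begin{lemma}\label{lem:contr}
Let $C_0\si/\ell\le\ep\le\de_0\ell$, let $\ell\le\ell_1,\ell_2\le\min\{2\ell,L\}$, and let $\widehat Y^1,\widehat Y^2\in\mathcal K_\ep$. Then
\begin{equation}\label{contr}
\|\mathcal T_{\ell_1}\widehat Y^1-\mathcal T_{\ell_2}\widehat Y^2\|_{1+\al}
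\le C_2\frac\ep\ell\bigl(\|\widehat Y^1-\widehat Y^2\|_{1+\al}+|\ell_1-\ell_2|\bigr),
\end{equation}
where $C_2$ does not depend on $\de_0$.
\end{lemma}

\begin{proof}
Let $d_1$ be the expression in parentheses in \eqref{contr}. The quantity $d$ of Lemma~\ref{lem:data} is at most $Cd_1$. By \eqref{self}, both outputs lie in $\mathcal K_\ep$.

Put $D_j=\ell_j^{-1}\p_z$, so that $D_1=D_2+(\ell_2/\ell_1-1)D_2$. The equations of Steps 1--3 for the second output give
\[
\|D_2(s^2,b^2)\|_{1+\al}+\|D_2\omega^2\|_\al+\|D_2(w^2,\bv^{g,2})\|_\al\le C\ep .
\]
Replacing $D_2$ by $D_1$ in those equations thus adds sources of size at most $C\ep d_1/\ell$ in these norms. We now subtract them from the equations of the first output.

In Step 1, the remaining source is $(\widehat\ba^2-\widehat\ba^1)\cdot\nabla(s^2,b^2)$. Its norm in $X^{1+\al}$ is at most $C\ep d_1$ by \eqref{esta}. In Step 2, the remaining source is
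\[
(\widehat\ba^2-\widehat\ba^1)\cdot\nabla\omega^2+\widehat f_3^{\,1}-\widehat f_3^{\,2}.
\]
Its norm in $X^\al$ is at most $C\ep d_1/\ell$ by \eqref{estf} and \eqref{esta}. The same bound holds for the differences of $\widehat f_1$ and $\widehat\bff_2$ in Step 3.

By \eqref{estb}, the differences of $\widehat\Gamma$ and $\widehat\bv_-$ are at most $C\ep d_1$ in $C^{1,\al}$. The exit datum $\si P$ cancels. Apply \eqref{transp} with $r=1+\al$ to $(s,b)$ and with $r=\al$ to $\omega$, and apply \eqref{ellest} with $r=1+\al$. This gives $\|W^1-W^2\|_{1+\al}\le C\ep d_1/\ell$. Step 4 gives the same bound for $|\zeta^1-\zeta^2|_{2+\al}$.
\end{proof}

Decrease $\de_0$ so that $C_2\de_0\le1/2$. For $\ell_\si\le\ell\le L$, the map $\mathcal T_\ell$ is then a contraction of $\mathcal K_\ep$, both for $\ep=\de_0\ell$ and for $\ep=C_0\si/\ell$. So it has a unique fixed point $Y_\ell$ in the larger set, and this point lies in the smaller one. Applying \eqref{contr} to $Y_{\ell_1}$ and $Y_{\ell_2}$ with $\ep=C_0\si/\ell$ gives
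\[
\|Y_{\ell_1}-Y_{\ell_2}\|_{1+\al}\le2C_2C_0\,\si\ell^{-2}|\ell_1-\ell_2| .
\]
This proves \eqref{fixest}.

The fixed point solves the problem. Steps 1--3 show that $DW\in X^{1+\al}$, so $W$ is of class $C^1$. Equations \eqref{eq:sb} and \eqref{eq:w} and conditions \eqref{bc0} and \eqref{bc1} hold by construction. The residual
\[
\bm e=D\bv+\frac1m\nabla w-\bff_2
\]
satisfies $\Pg\bm e=0$ by Step 3, and $\curl\bm e=0$ by Step 2 and Lemma~\ref{lem:equiv}. It is symmetric, so its mean vanishes. Hence $\bm e=0$, which is \eqref{eq:v}.

Conversely, a classical solution in $\mathcal K_{\de_0\ell}$ satisfies \eqref{eq:om}, and $\omega(0,\cdot)=\curl\bv_-$ by \eqref{bc0}. It is therefore a fixed point, by uniqueness in each of the four steps. Finally, $\|Y_\ell\|_{2+\al}\le C\sqrt\si$. So for small $\si_1$ the flow is subsonic and $S_+>S_-$ on the shock.

It remains to prove \eqref{muexp}. We first compare $W_\ell$ with the initial approximation.

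\begin{lemma}\label{lem:rem}
The remainder $R_\ell=W_\ell-\si\dot W_\ell$ is $\cO(\si^2\ell^{-3})$ in $X^\al$.
\end{lemma}

\begin{proof}
The remainder solves \eqref{linfull} with exit datum zero, with the source
\[
\bff=(f_1,\ \bff_2,\ -\ba\cdot\nabla s,\ -\ba\cdot\nabla b)\in\mathcal Q
\]
evaluated at $Y_\ell$, and with the shock data
\[
\Gamma^R=\Gamma-\si\mathcal R'\dot U_-(L-\ell,\cdot),\qquad
\bv_-^R=\bv_--\si\dot\bu_-'(L-\ell,\cdot).
\]
By \eqref{fixest} and \eqref{estf} with $\ep=C_0\si/\ell$,
\begin{equation}\label{remf}
\|\bff\|_{1+\al}\le C\si^2\ell^{-3},\qquad \bff=\cO(\si^2\ell^{-3})\ \text{in }X^\al .
\end{equation}

For the shock data, write
\[
\begin{split}
V-\si\dot U_-(L-\ell,y)={}&(U_--\bar U_--\si\dot U_-)(L-\ell-\zeta_\ell,y)\\
&-\si\zeta_\ell\int_0^1\p_{x_1}\dot U_-(L-\ell-\tau\zeta_\ell,y)\,d\tau .
\end{split}
\]
By \eqref{fixest}, $\zeta_\ell$ is Lipschitz in $\ell$ with values in $C^{2,\al}$, with constant $C\si/\ell^2\le C$. So \eqref{supest} and \eqref{linsupest} show that the two terms are $\cO(\si^2)$ and $\cO(\si^2\ell^{-1})$ in $C^\al$. They are also bounded by $C\si^2$ and $C\si^2/\ell$ in $C^{1,\al}$. The remaining terms $\mathcal R_2(V,\nabla\zeta_\ell)$ and $V_1\nabla\zeta_\ell$ are quadratic in quantities that are $\cO(\si\ell^{-1})$ in $C^{1,\al}$. Thus
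\begin{equation}\label{remb}
|(\Gamma^R,\bv_-^R)|_{1+\al}\le C\si^2\ell^{-2},\qquad
(\Gamma^R,\bv_-^R)=\cO(\si^2\ell^{-2})\ \text{in }C^\al .
\end{equation}
Estimate \eqref{linfullest} with $r=1+\al$ now gives
\begin{equation}\label{rem1}
\|R_\ell\|_{1+\al}\le C\si^2\ell^{-3}.
\end{equation}

Finally, $R_{\ell_1}-R_{\ell_2}$ solves \eqref{linfull} at $\ell=\ell_1$ with the source
\[
\bff^1-\bff^2+\Bigl(1-\frac{\ell_2}{\ell_1}\Bigr)\bigl(\bff^2-\mathcal LR_{\ell_2}\bigr).
\]
By \eqref{remf} and \eqref{rem1}, its norm in $X^\al$ is at most $C\si^2\ell^{-4}|\ell_1-\ell_2|$. Estimate \eqref{linfullest} with $r=\al$ and \eqref{remb} complete the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:fix}]
By \eqref{fixest} and Lemma~\ref{lem:rem}, both $W_\ell$ and $\si\dot W_\ell$ are $\cO(\si\ell^{-1})$ in $X^\al$. At the exit $\bN=0$, and $(I,G,Q,\bm T)$ is a smooth function of $W_\ell$. In the uniform norm it therefore equals
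\[
(\bar I,\bar G,\bar Q_+,0)+\si(\dot I,\dot G,\dot Q,m\dot\bv)+\cO(\si^2\ell^{-3}).
\]
The form $\mathcal E$ is quadratic and is unchanged when constants are added to $I,G,Q$. Hence
\[
\mathcal E=\cO(\si^2\ell^{-2}),\qquad \mathcal E=\si^2\dot{\mathcal E}(\ell)+\cO(\si^3\ell^{-4}).
\]
In particular $|\mathcal E|\le C\si$.

Lemma~\ref{lem:exact} applies even if the front crosses $x_1=0$, because $U_-$ is defined on $[-L,L]$ and has constant mean fluxes there. The number $Q_*=\bar Q_++O(\si)$ does not depend on $\ell$. So \eqref{exact} gives
\[
\mu_\si(\ell)=\frac{\mathcal E}{2(\ga+1)\bar Q_+}+\cO(\si^3\ell^{-2})+\cO(\si^4\ell^{-4}).
\]
Together with Lemma~\ref{lem:F}, this is \eqref{muexp}.
\end{proof}

\subsection{The shock position and completion of the proofs}

The next lemma shows that no flat solution is too close to the exit to be covered by Theorem~\ref{thm:fix}.

\begin{lemma}\label{lem:dist}
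Let $\kappa\ge\kappa_0>0$ and $K\ge1$. If $\de$ is small, depending on $\kappa_0$ and $K$, and if $\si\le\min\{\de^2,\si_1\}$, then every $\de$-flat solution has $\ell\ge K\sqrt\si$.
\end{lemma}

\begin{proof}
For small $\de$, the state $U_+$ is close to $\bar U_+$, for which the planes $x_1=\text{constant}$ are noncharacteristic. The Euler system then gives $|\p_{x_1}U_+|\le C|\nabla_{x'}U_+|$. Since $\nabla_{x'}=\nabla+\bN\p_{x_1}$ and $|\bN|\le E$, it follows that $|\p_{x_1}U_+|\le CE$. This step does not require $\eta$ to be small.

Since $0<h\le\ell+CE$, we obtain
\[
|p_+(L,y)-p_+(\xi(y),y)|\le CE(\ell+E).
\]
By \eqref{Rexp} and \eqref{supest},
\[
|p_+(\xi(y),y)-\bar p_+-\si g_0(y)|\le C\bigl(\si(\ell+E)+\si^2+E^2\bigr).
\]
Combine these bounds with \eqref{exit} and take the oscillation in $y$. Using \eqref{flat} and $\si\le\de\sqrt\si$, we get
\[
\si\osc(P-g_0)\le C(E+\si)(\ell+E+\si)\le C\de(\ell+\sqrt\si)^2 .
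\]
On the other hand, $\osc(P-g_0)\ge c\sqrt{\kappa_0}$ by \eqref{kappa}. Hence $\ell+\sqrt\si\ge c\kappa_0^{1/4}\sqrt{\si/\de}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Constants may now depend on $\kappa_0$. By \eqref{muexp}, $\mu_\si$ is Lipschitz on $[\ell_\si,L]$. Together with \eqref{Fasym}, this gives, almost everywhere,
\[
\bigl|\si^{-2}\ell^2\mu_\si-\kappa\bigr|+\bigl|\si^{-2}\ell^3\mu_\si'+2\kappa\bigr|
\le C\bigl(\ell+\si\ell^{-2}\bigr).
\]
Choose $\ell_0\le L/2$ small, and then $K\ge\max\{1,(C_0/\de_0)^{1/2}\}$ large, so that $\ell^2F\ge\kappa/2$ on $(0,\ell_0]$ and
\begin{equation}\label{near}
\frac{\kappa\si^2}{2\ell^2}\le\mu_\si(\ell)\le\frac{3\kappa\si^2}{2\ell^2},\qquad
\mu_\si\ \text{is strictly decreasing}\qquad\text{on }[K\sqrt\si,\ell_0].
\end{equation}
By \eqref{fixest}, we may also require that $\zeta_\ell(y)$ has Lipschitz constant at most $1/2$ in $\ell$ on $[K\sqrt\si,L]$. Then
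\begin{equation}\label{hmono}
h_\ell(y)=\ell+\zeta_\ell(y)\ \text{ is strictly increasing in $\ell$ on }[K\sqrt\si,L].
\end{equation}

Next fix $\de$ small. By Lemma~\ref{lem:dist}, every $\de$-flat solution has $\ell\ge K\sqrt\si$, and hence $\|Y\|_{2+\al}\le C\de\ell\le\de_0\ell$. By Theorem~\ref{thm:fix}, it equals $Y_\ell$, and $\mu=\mu_\si(\ell)$. This proves (1).

Conversely, by \eqref{fixest} there is $K'\ge K$ such that $Y_\ell$ satisfies \eqref{flat} for all $\ell\ge K'\sqrt\si$. Put $a_0=\kappa_0/(3K'^2)$, and take $\si_0$ so small that $K'\sqrt{\si_0}<\ell_0$. By \eqref{near}, $\mu_\si>a_0\si$ on $[K\sqrt\si,K'\sqrt\si]$. For $\mu\le a_0\si$, the $\de$-flat solutions therefore correspond one to one to the numbers $\ell$ with
\begin{equation}\label{roots}
\mu_\si(\ell)=\mu,\qquad K'\sqrt\si<\ell\le L,\qquad \max h_\ell<L .
\end{equation}
The last condition says that the front lies inside the nozzle. It holds for $\ell\le L/2$, because $h_\ell\le3\ell/2$.

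On $[\ell_0,L]$ we have $|\mu_\si-\si^2F|\le C\si^3$ and $|F|\le C$. So there is $\nu_0>0$ with $\mu_\si<\nu_0\si^2$ on this interval. If $\nu_0\si^2\le\mu\le a_0\si$, then \eqref{near} and the intermediate value theorem show that \eqref{roots} has exactly one solution. It lies in $(K'\sqrt\si,\ell_0)$, and \eqref{near} gives the bounds for $\ell$. This proves (2).

By \eqref{near}, the minimum of $\mu_\si$ over $[K\sqrt\si,L]$ is attained in $[\ell_0,L]$. This proves (4).

For (3), choose $\ell_\nu\le\ell_0$ with $\kappa/(2\ell_\nu^2)>|\nu|$. Neither $F=\nu$ nor \eqref{roots} has a solution with $\ell\le\ell_\nu$. On $[\ell_\nu,L]$, \eqref{muexp} gives
\[
\|\si^{-2}\mu_\si-F\|_{W^{1,\infty}}\le C_\nu\si .
\]
The roots $\ell_j^*$ are simple and interior, so they are finite in number. Choose disjoint closed intervals around them, contained in $(\ell_\nu,L)$, on which $F'\ne0$. For small $\si$, the function $\si^{-2}\mu_\si-\nu$ is strictly monotone and changes sign on each interval, and it has no zero outside them. Its zeros are $\ell_j^*+O(\si)$. At these zeros $\zeta_\ell=O(\si)$, so $\max h_\ell<L$. This proves (3).
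\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For a parallel flow, $\dot U_-=U_{in}$ is independent of $x_1$. Either all $P_k$ or all $g_k$ with $k\ne0$ vanish. Since $\coth^2=1+\sinh^{-2}$, in both cases
\[
F(\ell)=\frac{\ga-1}{2\ga\bar p_+}\sum_{k\ne0}\frac{|P_k-g_k|^2}{\sinh^2(|k|\ell/\beta)}+\text{constant}.
\]
Thus $\kappa>0$ and $F'<0$ on $(0,L]$. By \eqref{muexp}, $\mu_\si$ is strictly decreasing on $[\ell_0,L]$ for small $\si$. By \eqref{near}, it is then strictly decreasing on all of $[K\sqrt\si,L]$.

We have $\max h_L\ge L$, and $\zeta_\ell=O(\si)$ for $\ell\ge L/2$. So by \eqref{hmono} there is $L_\si=L-O(\si)\le L$ such that $\max h_\ell<L$ exactly when $\ell<L_\si$. Put $\mu_*=\mu_\si(L_\si)=\si^2F(L)+O(\si^3)$. Then \eqref{roots} has exactly one solution if $\mu_*<\mu\le a_0\si$, and none if $\mu\le\mu_*$. This solution decreases as $\mu$ increases, and \eqref{hmono} gives the last assertion.
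\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take a frequency $k\ne0$ and $\varphi=\ep_0\cos(k_2x_2)\cos(k_3x_3)$. System \eqref{linsup} has the solution
\[
\dot p_-=\varphi\cos\frac{|k|x_1}{\beta_-},\qquad
\dot u_{1-}=-\frac{\dot p_-}m,\qquad
\dot\bu_-'=-\frac{\beta_-\nabla\varphi}{m|k|}\sin\frac{|k|x_1}{\beta_-},\qquad \dot S_-=0 .
\]
Let $U_{in}$ be its value at $x_1=0$, with $\ep_0>0$ so small that \eqref{data} holds. Then $\dot I_-=\beta_-^2\dot p_-$, and $g_\ell=\chi\dot p_-(L-\ell,\cdot)$ with $\chi=\frac{2\beta_-^2}{\ga+1}-1$. Formula \eqref{F} becomes
\[
F(\ell)=\frac{\av{\varphi^2}}{2\ga\bar p_+\beta^2}\,\cos^2\frac{|k|(L-\ell)}{\beta_-}
\left\{\frac{(\ga-1)\beta^2\chi^2}{\sinh^2(|k|\ell/\beta)}
-\frac{(\beta_-^2+\beta^2\chi)^2}{\theta\bar M_+^2}\right\}.
\]
By \eqref{Qbar} and $\bar p_+>\bar p_-$, we have $\beta<\beta_-$. Hence $\beta_-^2+\beta^2\chi>\beta_-^2-\beta^2>0$.

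Fix $k$ so large that the braces are negative on $[L/3,2L/3]$, and that the squared cosine takes the values $0$ and $1$ alternately at $n+1$ points of this interval. At these points $F$ is alternately $0$ and at most $-c_0$, for some $c_0>0$. By \eqref{muexp}, $\si^{-2}\mu_\si\to F$ uniformly on the interval.

For $\nu\in[-2c_0/3,-c_0/3]$ and small $\si$, the equation $\mu_\si(\ell)=\nu\si^2$ therefore has at least $n$ roots in $[L/3,2L/3]$. By Theorem~\ref{thm:fix}, each root gives a solution of Problem~\ref{prob} with $E=O(\si)$.
\end{proof}

\end{document}
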